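\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{thmp}{Theorem 1$'$}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}

\begin{document}
\title[Radial asymptotics for the $\sigma_k$-Yamabe equation]{A maximum principle proof of the radial asymptotics for the $\sigma_k$-Yamabe equation near isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Li and Teixeira showed that an admissible solution of the $\sigma_k$-Yamabe equation on a punctured ball is asymptotic to a radial solution on $\R^n\setminus\{0\}$. We give a short proof, which yields the optimal rate for all $2\le k\le n$ at once. Like the original, it starts from the asymptotic symmetry theorem of Li and the local estimates of Guan and Wang. From there it needs only the maximum principle and the radial ODE. A reflection along the axis of the cylinder replaces the Pohozaev identity, and the spherical maximum and minimum replace the spherical average.
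\end{abstract}
\maketitle

\section{Description of the result and of the method}

Caffarelli, Gidas and Spruck \cite{CGS} analyzed isolated singularities of the conformal scalar curvature equation in two stages. They first showed that the relative oscillation of a positive solution $u$ on the sphere $|x|=r$ is $O(r)$. They then showed that $u(x)=u^*(|x|)(1+O(|x|^\alpha))$ for some radial solution $u^*$ and some $\alpha>0$. Another proof, and the next term of the expansion, are due to Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. For the $\sigma_k$-Yamabe equation the first stage was carried out by Li \cite{Li}, and the second by Han, Li and Teixeira \cite{HLT}. This paper simplifies the second stage.

Put $t=-\ln|x|$, $\theta=x/|x|$ and $g_0=dt^2+d\theta^2$, and write a conformal metric as
\begin{equation}\label{uw}
g=u^{\frac4{n-2}}|dx|^2=e^{-2w}g_0,\qquad |x|^{\frac{n-2}2}u(x)=e^{-\frac{n-2}2w(t,\theta)}.
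\end{equation}
Its Schouten tensor is
\[
A[w]=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g_0+\tfrac12(d\theta^2-dt^2),
\]
where derivatives, norms and eigenvalues refer to $g_0$. Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues, and let $\Gamma_k^+$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. The $\sigma_k$-Yamabe equation, with admissibility included, reads
\begin{equation}\label{eq}
\sigma_k(A[w])=c\,e^{-2kw},\qquad A[w]\in\Gamma_k^+ .
\end{equation}
Throughout, $n\ge3$, $2\le k\le n$ and $c>0$. We prove the main theorem of \cite{HLT} in the following form.

\begin{theorem}\label{main}
For every smooth solution $w$ of \eqref{eq} on $\{t>t_0\}\times\Sp$, one can find a smooth radial solution $\xi(t)$ of \eqref{eq} on all of $\R\times\Sp$ and a constant $C$ with
\begin{equation}\label{goal}
|w(t,\theta)-\xi(t)|\le Ce^{-t}\qquad\text{for }t>t_0+1.
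\end{equation}
\end{theorem}

By \eqref{uw}, an equivalent statement is

\begin{thmp}
For every smooth positive admissible solution $u$ of the $\sigma_k$-Yamabe equation on $B_R\setminus\{0\}$, one can find a radial one $u^*$ on $\R^n\setminus\{0\}$ and a constant $C$ with $|u(x)-u^*(|x|)|\le C|x|\,u^*(|x|)$ for $0<|x|<R/2$.
\end{thmp}

\begin{remark}
Theorem 1 of \cite{HLT} has $e^{-\alpha t}$, for some $\alpha>0$, in place of $e^{-t}$. The exponent $1$ is not new. It follows from the finer expansions of \cite{HLT} for $2k\le n$ and of \cite{HLL} for $n/2<k<n$, and from the Lipschitz estimate of \cite{Li} for $k=n$. It is optimal: the round metric $w=\ln(\cosh a\cosh t+\theta_1\sinh a)$, $a\neq0$, has oscillation in $\theta$ comparable to $e^{-t}$.
\end{remark}

The first proof in \cite{HLT} derives a perturbed ODE for the spherical average of $w$. For this the second derivatives of the nonradial part must decay, which is obtained by interpolation from higher order bounds. A Pohozaev identity and the classification of radial solutions in \cite{CHY} then lead to four cases, one of which is settled by a general approximation theorem for ODEs. The second proof in \cite{HLT} treats bounded $w$ through the linearized operator, following \cite{KMPS}.

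We work instead with
\[
M(t)=\max_{\theta}w(t,\theta),\qquad m(t)=\min_{\theta}w(t,\theta).
\]
These satisfy the radial ODE as opposite inequalities with no error term, and $M-m=O(e^{-t})$ by Li's theorem. There are two cases. If $w$ is bounded, the two inequalities force $M$ to solve the ODE up to $O(e^{-t})$. If $w$ is unbounded, we find a radial solution lying between $m$ and $M$. In the second case one must first exclude oscillations in $t$ of larger and larger amplitude, a task which \cite{HLT} performs with the Pohozaev identity. We use the following consequence of the maximum principle.

\begin{theorem}\label{mono}
Let $w$ be a smooth solution of \eqref{eq} on $[0,b]\times\Sp$, and let $0<T<b$. Assume that, for every $\theta\in\Sp$,
\begin{enumerate}
\item[(i)] $w(T,\theta)>w(0,\theta)$;
\item[(ii)] $w_t(b,\theta)>0$, and $w(b,\theta)>w(s,\theta)$ for $0\le s<b$.
\end{enumerate}
Then $w_t>0$ on $[T,b]\times\Sp$.
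\end{theorem}

Several of our tools have earlier sources. Theorem~\ref{mono} is proved by the moving plane method of Alexandrov, Serrin and Gidas--Ni--Nirenberg \cite{A,S,GNN}. In the variable $x$ the reflections are inversions in spheres, as in \cite{LL,Li}. The least radial majorant of an admissible function was used as a radial subsolution by Trudinger and Wang \cite[\S2.2]{TW}, and Li and Nguyen \cite{LN} compare solutions of the degenerate equation with radial ones. The first integral $H$ below is that of \cite{CHY}. Lemma~\ref{ode} is a classical asymptotic phase argument, and does the job of Theorem 3 of \cite{HLT}. What we have not seen elsewhere is the use of Theorem~\ref{mono} in place of the Pohozaev identity, and the trapping of a radial solution between $m$ and $M$. No result of \cite{HLT} or \cite{CHY} is assumed.

Section 2 states the two theorems that we quote and derives the inequalities for $M$ and $m$. Section 3 proves Theorem~\ref{main}, granting Theorem~\ref{mono} and Lemma~\ref{ode}. These two are proved in Section 4.

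\section{Preliminary properties of solutions to \eqref{eq}}

We recall from \cite{CNS} that $\Gamma_k^+$ is an open convex cone, that $\sigma_k$ vanishes on its boundary, and that $(\partial\sigma_k/\partial A_{ij})$ is positive definite on it. Moreover,
\begin{equation}\label{ell}
A\in\Gamma_k^+,\ B\ge A\quad\Longrightarrow\quad B\in\Gamma_k^+,\ \sigma_k(B)\ge\sigma_k(A).
\end{equation}
The two results that we quote are also the starting point of \cite{HLT}.

\begin{thmA}[{\cite[Theorems 1.1$'$ and 1.3]{Li}}]
Let $u$ be a smooth positive admissible solution of the $\sigma_k$-Yamabe equation on $B_2\setminus\{0\}$. Then $\limsup_{x\to0}|x|^{\frac{n-2}2}u(x)<\infty$, and there is a constant $C$ such that $|u(x)/u(y)-1|\le Cr$ whenever $0<r=|x|=|y|<1$.
\end{thmA}

\begin{thmB}[{\cite{GW}; see also \cite[Corollary 1]{Chen}}]
A smooth solution of \eqref{eq} on a unit geodesic ball $\mathcal B_1$ of the cylinder satisfies
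\[
\sup_{\mathcal B_{1/2}}\big(|\nabla w|^2+|\nabla^2w|\big)\le C(n,k,c)\Big(1+\sup_{\mathcal B_1}e^{-2w}\Big).
\]
\end{thmB}

Let $w$ be as in Theorem~\ref{main}. After adding a constant to $w$ and translating in $t$, we may assume that $c=2^{-k}\binom nk$ and $t_0=-2$. By continuity it suffices to prove \eqref{goal} for large $t$. Constants may depend on $w$. Theorems A and B give, for $t\ge0$,
\begin{equation}\label{est}
w\ge-C,\qquad |\nabla w|+|\nabla^2w|\le C,\qquad 0\le M-m\le Ce^{-t}.
\end{equation}
Taylor's formula for $w(\cdot,\theta)-w(\cdot,\theta')$ on $[t,t+e^{-t/2}]$ then gives
\begin{equation}\label{osc}
|w_t(t,\theta)-w_t(t,\theta')|\le Ce^{-t/2}.
\end{equation}

\subsection*{The radial equation}
For a function $\xi(t)$, the eigenvalues of $A[\xi]$ are $a_1=\xi''-a_2$ and $a_2=\frac12(1-\xi'^2)$, the latter repeated $n-1$ times. Hence
\[
\sigma_j=\binom{n-1}{j-1}a_2^{\,j-1}\Big(a_1+\frac{n-j}{j}\,a_2\Big).
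\]
By this formula, $(a_1,a_2,\dots,a_2)$ lies in $\Gamma_k^+$ if and only if $a_2>0$ and $\sigma_k>0$. (If $a_2\le0$ and $\sigma_2>0$, then $\sigma_1<0$.) On the strip $\Omega=\R\times(-1,1)$ put
\[
F(y,p)=\frac{q}{2k}\Big(ne^{-2ky}q^{-k}-(n-2k)\Big),\qquad q=1-p^2 .
\]
Then, at any point,
\begin{equation}\label{equiv}
A[\xi]\in\Gamma_k^+,\ \ \sigma_k(A[\xi])\ge ce^{-2k\xi}
\quad\Longleftrightarrow\quad |\xi'|<1,\ \ \xi''\ge F(\xi,\xi'),
\end{equation}
with equality on the left exactly when there is equality on the right. So the radial solutions of \eqref{eq} are the solutions of
\begin{equation}\label{rad}
\xi''=F(\xi,\xi'),\qquad|\xi'|<1.
\end{equation}
They correspond to the integral curves $(\xi,\xi')$ of the vector field $V(y,p)=(p,F(y,p))$ on $\Omega$.

With $q_+=\max\{q,0\}$, define on $\R^2$ the $C^1$ function
\[
H(y,p)=e^{(2k-n)y}q_+^k-e^{-ny}.
\]
It is nonincreasing in $p$ for $p\ge0$. Differentiation gives
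\begin{equation}\label{dH}
\nabla H=\omega\,(F,-p)\quad\text{on }\Omega,\qquad \omega=2ke^{(2k-n)y}q^{k-1}>0,
\end{equation}
so $H$ is a first integral of \eqref{rad}. For any constant $h$,
\begin{equation}\label{level}
H-h=e^{(2k-n)y}\big(q_+^k-\psi_h(y)\big),\qquad \psi_h(y):=he^{(n-2k)y}+e^{-2ky}.
\end{equation}
A solution of \eqref{rad} with $H=h\ge0$ extends to all of $\R$. Indeed, it satisfies $|\xi'|<1$ and $1-\xi'^2\ge e^{-2\xi}$, so it stays in a compact subset of $\Omega$ on bounded time intervals.

\subsection*{The spherical maximum and minimum}
Since $|w_{tt}|\le C$, the function $M+Ct^2$ is convex and $m-Ct^2$ is concave on $[0,\infty)$. We write $M'$ and $m'$ for the right derivatives. Up to Lipschitz functions, $M'$ is nondecreasing and $m'$ is nonincreasing, so $M''$ and $m''$ exist almost everywhere. Each of $M'(t)$ and $m'(t)$ is one of the values of $w_t(t,\cdot)$. We shall use the following fact, together with its mirror image:
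\begin{itemize}
\item[($*$)] a function which is locally the sum of a nondecreasing function and a Lipschitz function is nondecreasing, provided its derivative is nonnegative almost everywhere.
\end{itemize}

\begin{lemma}\label{env}
For almost every $t>0$,
\[
|M'|<1,\qquad M''\ge F(M,M'),\qquad\text{and}\qquad m''\le F(m,m')\ \text{ if }|m'|<1.
\]
\end{lemma}

\begin{proof}
Suppose that $M''(t)$ and $m''(t)$ exist. Choose $\theta$ with $w(t,\theta)=M(t)$. The function $M-w\ge0$ vanishes at $(t,\theta)$. There its gradient is zero and its Hessian is nonnegative, so
\begin{equation}\label{touch}
A[M]\ge A[w]\quad\text{at }(t,\theta).
\end{equation}
The assertions about $M$ follow from \eqref{ell} and \eqref{equiv}. In the same way $A[m]\le A[w]$ at a point where $w=m$. If $|m'|<1$ and $m''>F(m,m')$, then \eqref{equiv} gives $A[m]\in\Gamma_k^+$ and $\sigma_k(A[m])>\sigma_k(A[w])$ at that point, contrary to \eqref{ell}.
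\end{proof}

Finally, we record a lemma about the radial equation alone. Its proof is deferred to Section 4.

\begin{lemma}\label{ode}
Let $X(t)$, $t\ge t_1$, be a Lipschitz curve in a compact subset of $\Omega$, with $X'=V(X)+O(e^{-t})$ almost everywhere. Then $X=(\xi,\xi')+O(e^{-t})$ for some constant or periodic solution $\xi$ of \eqref{rad}.
\end{lemma}

\section{Proof of Theorem~\ref{main}: exploiting the spherical maximum and minimum}

\subsection*{Case (a): $w$ is unbounded on $\{t\ge0\}$}
By \eqref{est}, $m$ is unbounded above. Fix $T>0$ with $m(T)>M(0)$.

\begin{claim}
$w_t>0$ for all $t\ge T$.
\end{claim}

\begin{proof}
Fix $\theta_0$ and set $\gamma(t)=w(t,\theta_0)+Ke^{-t/2}$. By \eqref{osc}, we can take $K$ so large that $\gamma'(t)<w_t(t,\theta)$ for all $t\ge0$ and all $\theta$. Given a large $L$, let $b$ be the first positive time at which $\gamma=L$. Then, for $0\le s<b$,
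\[
w_t(b,\theta)>\gamma'(b)\ge0,\qquad w(b,\theta)-w(s,\theta)>\gamma(b)-\gamma(s)>0.
\]
Theorem~\ref{mono} gives $w_t>0$ on $[T,b]\times\Sp$, and $b\to\infty$ as $L\to\infty$.
\end{proof}

Thus $M'$ and $m'$ are positive on $[T,\infty)$, and $M,m\to\infty$. Put
\[
h_M=H(M,M'),\qquad h_m=H(m,m').
\]
By \eqref{dH} and Lemma~\ref{env}, almost everywhere on $[T,\infty)$,
\[
h_M'=\omega M'\big(F(M,M')-M''\big)\le0 .
\]
Likewise $h_m'\ge0$ where $m'<1$, while $h_m'=ne^{-nm}m'>0$ where $m'\ge1$. Because $H$ is $C^1$ and nonincreasing in $p\ge0$, the functions $-h_M$ and $h_m$ are of the type described in ($*$). Hence $h_M$ is nonincreasing and $h_m$ is nondecreasing. Since $h_M\ge-e^{-nM}$, the limit $h=\lim_{t\to\infty}h_M(t)$ exists, and $h\ge0$.

\begin{claim}\label{order}
$h_m\le h\le h_M$ on $[T,\infty)$.
\end{claim}

\begin{proof}
Only the first inequality needs proof. Suppose that $h_m(t_1)>h$. Then, for all large $t$,
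\[
h_M(t)<h_m(t)\qquad\text{and}\qquad 0<h_m(t_1)\le h_m(t)\le e^{(2k-n)m(t)}.
\]
The second relation forces $2k\ge n$, so $H$ is nondecreasing in $y$. The first now gives $H(M,M')<H(M,m')$, and therefore $M'>m'$. So the nonnegative function $M-m$ is eventually strictly increasing. This contradicts $M-m\to0$.
\end{proof}

By \eqref{level}, Claim~\ref{order} says that
\begin{equation}\label{two}
0<\psi_h(M)\le(1-M'^2)_+^k<1,\qquad (1-m'^2)_+^k\le\psi_h(m).
\end{equation}
In particular, $G=(1-\psi_h^{1/k})^{1/2}$ is smooth on $[M(T),\infty)$, with $0<G<1$. Once $t$ is so large that $m(t)\ge M(T)$, \eqref{two} gives
\[
M'\le G(M),\qquad m'\ge G(m).
\]
Let $\Lambda(y)=\int_{M(T)}^y ds/G(s)$, an increasing map of $[M(T),\infty)$ onto $[0,\infty)$. For large $t$, the function $\Lambda(m)-t$ is nondecreasing, the function $\Lambda(M)-t$ is nonincreasing, and the first is at most the second. So some constant $\tau$ lies between them. The function $\xi(t)=\Lambda^{-1}(t+\tau)$ then satisfies
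\[
m(t)\le\xi(t)\le M(t)\qquad\text{for all large }t .
\]
Moreover $\xi'=G(\xi)\in(0,1)$, so $H(\xi,\xi')=h$. Differentiating and using \eqref{dH}, we see that $\xi$ solves \eqref{rad}. Since $h\ge0$, it extends to a solution on $\R$. Finally $|w-\xi|\le M-m\le Ce^{-t}$ for large $t$, which proves \eqref{goal}.

\subsection*{Case (b): $w$ is bounded on $\{t\ge0\}$}
Now $A[w]$ is bounded and $\sigma_k(A[w])$ has a positive lower bound. So $A[w]$ stays in a compact subset of $\Gamma_k^+$, and $A[w]-\varepsilon g_0\in\Gamma_k^+$ for some fixed $\varepsilon>0$. By \eqref{touch} and \eqref{ell}, also $A[M]-\varepsilon g_0\in\Gamma_k^+$ almost everywhere. The repeated eigenvalue of this matrix must be positive, whence $1-M'^2\ge2\varepsilon$.

By \eqref{osc}, $M'-m'\to0$. Hence, for $t\ge t_1$ with $t_1$ large, both $(M,M')$ and $(m,m')$ lie in a fixed compact rectangle in $\Omega$. Let $K$ be a Lipschitz constant of $F$ there. Set $d=M-m$ and
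\[
Q_M(t)=M'(t)-\int_{t_1}^tF(M,M'),\qquad Q_m(t)=m'(t)-\int_{t_1}^tF(m,m').
\]
By Lemma~\ref{env} and ($*$), $Q_M$ is nondecreasing and $Q_m$ is nonincreasing. Also
\begin{equation}\label{dprime}
d'=Q_M-Q_m+\int_{t_1}^t f,\qquad |f|\le K(d+|d'|),
\end{equation}
where $f=F(M,M')-F(m,m')$.

\begin{claim}\label{dsmall}
$d'=O(e^{-t})$.
\end{claim}

\begin{proof}
Fix $t\ge t_1+1$, and let $\delta=Ce^{-t}>0$ be an upper bound for $d$ on $[t-1,t+1]$. By \eqref{dprime}, $d''\ge-K(\delta+|d'|)$ on this interval, in the sense of measures. So $d'$ has no downward jumps, and $e^{Ks}(d'(s)+\delta)$ is nondecreasing in $s$ as long as $d'>0$. If $d'(t)>2e^K\delta$, it follows that $d'>\delta$ on $[t,t+1]$. This is impossible, because $0\le d\le\delta$. With time reversed, the same argument on $[t-1,t]$ excludes $d'(t)<-2e^K\delta$.
\end{proof}

By \eqref{est}, \eqref{dprime} and Claim~\ref{dsmall}, we have for $t<t'$
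\[
0\le Q_M(t')-Q_M(t)\le(Q_M-Q_m)(t')-(Q_M-Q_m)(t)\le Ce^{-t}.
\]
Thus $Q_M$ has a limit $Q_\infty$, and
\[
P(t):=Q_\infty+\int_{t_1}^tF(M,M')=M'(t)+O(e^{-t}).
\]
The curve $X=(M,P)$ is Lipschitz and stays in a compact subset of $\Omega$ for large $t$. It satisfies $X'=V(M,M')=V(X)+O(e^{-t})$ almost everywhere. Lemma~\ref{ode} provides a solution $\xi$ of \eqref{rad} on $\R$ with $M=\xi+O(e^{-t})$. Since $|w-M|\le Ce^{-t}$, this proves \eqref{goal}. \qed

\section{Proofs of Theorem~\ref{mono} and Lemma~\ref{ode}}

\begin{proof}[Proof of Theorem~\ref{mono}]
For $0\le s\le t\le b$ define the continuous function
\[
Z(s,t,\theta)=\frac{w(t,\theta)-w(s,\theta)}{t-s}\quad(s<t),\qquad Z(t,t,\theta)=w_t(t,\theta).
\]
Hypothesis (ii) says that $Z>0$ when $t=b$. Suppose that $w_t\le0$ somewhere in $[T,b]\times\Sp$. Let $2\lambda$ be the maximum of $s+t$ on the compact set $\{Z\le0\}$. Then $T\le\lambda<b$. We have $Z>0$ when $s+t>2\lambda$, and by continuity $Z\ge0$ when $s+t=2\lambda$.

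On the slab $\lambda\le t\le b':=\min\{b,2\lambda\}$ consider
\[
v(t,\theta)=w(t,\theta)-\widetilde w(t,\theta),\qquad \widetilde w(t,\theta)=w(2\lambda-t,\theta).
\]
Then $v\ge0$, and $v=0$ at $t=\lambda$. We claim that $v>0$ at $t=b'$. If $b'=b$, this is (ii). If $b'=2\lambda<b$, then $Z(T,2\lambda,\theta)>0$ because $T+2\lambda>2\lambda$. Together with (i), this gives $w(2\lambda,\theta)>w(T,\theta)>w(0,\theta)$, as claimed.

The reflection is an isometry of $g_0$, so $\widetilde w$ also solves \eqref{eq}. Subtracting the two equations gives
\[
a^{ij}\nabla_{ij}v+\beta^i\nabla_iv+\kappa v=0,\qquad
a^{ij}=\int_0^1\frac{\partial\sigma_k}{\partial A_{ij}}\big(rA[w]+(1-r)A[\widetilde w]\big)\,dr .
\]
The coefficients are continuous on the compact slab, and $(a^{ij})$ is positive definite because $\Gamma_k^+$ is convex. Since $v\ge0$, the strong maximum principle and the Hopf lemma apply whatever the sign of $\kappa$. They give $v>0$ for $\lambda<t\le b'$, and $2w_t=v_t>0$ at $t=\lambda$. Thus $Z>0$ whenever $s+t=2\lambda$, contrary to the choice of $\lambda$.
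\end{proof}

\begin{proof}[Proof of Lemma~\ref{ode}]
By \eqref{dH}, $\nabla H\cdot V=0$, so
\begin{equation}\label{drift}
\Big|\frac d{dt}H(X)\Big|\le C|\nabla H(X)|\,e^{-t}.
\end{equation}
Hence $H(X)=h+O(e^{-t})$ for some constant $h$. All limit points of $X$ lie in the set $\Sigma=\{(y,p)\in\Omega:q^k=\psi_h(y)\}$.

If $2k\ge n$, then $F>0$ on $\Omega$. If $h\le0$, then $q^k\le e^{-2ky}$ on $\Sigma$, and so $F\ge q>0$ there. In either case the second component of $X$ would tend to $+\infty$. Therefore $2k<n$ and $h>0$. Consequently $\psi_h>0$, $\psi_h''>0$, and $\psi_h\to\infty$ as $y\to\pm\infty$. Since
\[
\Sigma=\{p^2=1-\psi_h(y)^{1/k}\}
\]
is nonempty, $\min\psi_h\le1$.

\emph{Suppose that $\min\psi_h=1$.} Then $\Sigma$ is a single point $X_*=(y_*,0)$. By \eqref{level}, $h-H$ has a nondegenerate minimum $0$ at $X_*$, and by \eqref{dH}, $X_*$ is an equilibrium of $V$. For large $t$, the function $E=h-H(X)$ is comparable to $|X-X_*|^2$. So \eqref{drift} gives $|E'|\le C\sqrt E\,e^{-t}$. Integrating from $t$ to $\infty$, we obtain $\sqrt E\le Ce^{-t}$, that is, $X=X_*+O(e^{-t})$.

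\emph{Suppose that $\min\psi_h<1$.} Then $\Sigma$ is a simple closed curve. At each of its points $p\neq0$ or $\psi_h'(y)\ne0$, so $\nabla H\ne0$. Hence $\operatorname{dist}(X,\Sigma)\le C|H(X)-h|\le Ce^{-t}$ for large $t$. By \eqref{dH}, $V$ is tangent to $\Sigma$ and does not vanish on it. So $\Sigma$ is the orbit of a periodic solution $\Xi=(\xi,\xi')$, with least period $\ell$, say.

For $Y$ near $\Sigma$, let $\Xi(\varphi(Y))$ be the nearest point of $\Sigma$ to $Y$. This defines a smooth map $\varphi$ into $\R/\ell\mathbb Z$, with $\nabla\varphi\cdot V=1$ on $\Sigma$. Therefore $\frac d{dt}\varphi(X)=1+O(e^{-t})$, and $\varphi(X)=t+\tau+O(e^{-t})$ for some constant $\tau$. It follows that $X(t)=\Xi(t+\tau)+O(e^{-t})$.
\end{proof}

\end{document}
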